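# Exact robust output regulation of nonlinear non-minimum-phase systems by noncausal forwarding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Francis–Wonham–Davison theorem says when one regulator can drive the error of a linear plant to zero despite all small linear perturbations. We prove its counterpart for smooth nonlinear perturbations, assuming a vector relative degree that the perturbations preserve. For a generic linearization this is no restriction. A robust local regulator exists if and only if the linearization is stabilizable, detectable, and non-resonant on the closure of the group generated by the exosystem frequencies. The regulator can be taken linear and time-invariant on a Hilbert space, and independent of the nonlinear terms. No minimum-phase, periodicity, immersion or Diophantine assumption is needed. We also prove large-signal and global versions. The method extends the forwarding design of Marx, Brivadis and Astolfi to changes of coordinates that depend on the future.

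## 1. Introduction

### 1.1 The problem and previous results

Consider

$$
\dot w=Sw,\qquad \dot x=f(w,x,u),\qquad e=h(w,x,u), \tag{1}
$$

where $x\in\mathbb R^n$, $u\in\mathbb R^m$, $e\in\mathbb R^p$, and $S\neq0$ is a known skew-symmetric matrix. "Smooth" means $C^\infty$. A robust regulator measures only $e$, keeps the state bounded, and achieves $e(t)\to0$ for every plant near a nominal one.

For linear plants this problem was solved in [2, 3]. Bin, Astolfi and Marconi [4] describe the extension to general nonlinear systems as an open problem. They also show that no smooth finite-dimensional regulator is robust to unstructured $C^0$ perturbations, even for a scalar plant. The best positive results known to us are the following.

- **Structured models.** Exact regulation is known for a given plant [5], and under parametric uncertainty with an immersion hypothesis [6]. Nonlinear internal models [7, 8] treat minimum-phase plants.
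- **Finitely many harmonics.** Constant exosignals can be rejected robustly [9]. For periodic or almost periodic exosignals, finitely many harmonics of the error can be removed [10, 11], leaving a residual error.
- **Infinite-dimensional internal models.** Exact regulation is proved for minimum-phase plants with periodic exosignals in [12, 13]. The abstract of [14] proposes such models for unstructured uncertainty and treats sums of periodic signals with incommensurable periods.
- **Linear plants with infinitely many frequencies.** The general theory [15] gives robustness to perturbations that are assumed to preserve closed-loop stability.

A nonlinearity generates all integer combinations of the exosystem frequencies, and these are usually dense in $\mathbb R$. A bank of oscillators at all these frequencies has no compact resolvent. It also cannot be exponentially stabilized by bounded finite-rank feedback. The usual compactness and perturbation arguments therefore fail.

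### 1.2 New results

Put $h_l^0=h_l$ for $1\le l\le p$. As long as $h_l^j$ is independent of $u$, let $h_l^{j+1}$ be $h_l^j$ plus its derivative along (1). Along solutions, $h_l^j=(1+\partial_t)^je_l$.

The plant has **order** $\mathbf r=(r_1,\dots,r_p)$ if $h_l^j$ is independent of $u$ for all $j<r_l$. We then write

$$
\xi=(h_l^{r_l})_l,\qquad H=(h_l^j)_{l,\;0\le j\le r_l},\qquad r=\max_l r_l .
$$

A linear plant $(A,B,C,D)$ has **vector relative degree** $\mathbf r$ if it has order $\mathbf r$ and $\partial_u\xi$ has rank $p$.

Fix such a linear plant. Let $\mathcal P_\delta$ be the set of all smooth plants (1) of order $\mathbf r$, defined near the origin, such that

$$
f(0)=0,\qquad h(0)=0,\qquad \Big|\partial_{(x,u)}(f,h)(0)-\begin{pmatrix}A&B\\C&D\end{pmatrix}\Big|<\delta .
$$

No bound is placed on the nonlinear terms or on the dependence on $w$. Let $\Lambda\subset\mathbb R$ be the additive group generated by the imaginary parts of the eigenvalues of $S$.

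**Theorem A.** *The following are equivalent.*

*(i) $(A,B)$ is stabilizable, $(C,A)$ is detectable, and*

$$
\operatorname{rank}\begin{pmatrix}A-\mathrm i\lambda I&B\\C&D\end{pmatrix}=n+p\qquad\text{for all }\lambda\in\overline\Lambda. \tag{2}
$$

*(ii) For some $\delta>0$ there is a single linear time-invariant error-feedback regulator on a Hilbert space, with bounded input and output operators, such that for every plant in $\mathcal P_\delta$:*

- *the origin of the closed loop, including $w$, is Lyapunov stable;*
- *all solutions starting sufficiently near it satisfy $e\in L^2(0,\infty)$ and $e(t)\to0$;*
- *those among them with $w(0)=0$ converge to the origin.*

*(iii) For some $\delta>0$ there is an error-feedback regulator of any kind, with a fixed initial state, with the following property. For every plant in $\mathcal P_\delta$ and all sufficiently small $(w(0),x(0))$, the closed loop has a unique solution, $x$ is bounded, $e(t)\to0$, and $x(t)\to0$ if $w(0)=0$.*

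In the standard setting, $h$ does not depend on $u$. In the generic case $\operatorname{rank}CB=p$ we have $\mathbf r=(1,\dots,1)$, and every such plant has order $\mathbf r$. The perturbations are then entirely unstructured.

For example, let $S$ have frequencies $1$ and $\sqrt2$, and consider

$$
\dot x_1=x_1+x_2+\phi_1(w,x,u),\quad \dot x_2=x_1+u+\phi_2(w,x,u),\quad e=x_2+\phi_3(w,x).
$$

The linear part is unstable and has a zero at $1$. One linear regulator works for all smooth $\phi_j$ with $\phi_j(0)=0$ and $\partial_{(x,u)}\phi_j(0)$ small.

For large exosignals we use angles. Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, let $\omega\in\mathbb R^d$ have rationally independent entries, and consider

$$
\dot\theta=\omega,\qquad \dot x=f(\theta,x,u),\qquad e=h(\theta,x,u). \tag{3}
$$

Order, $\xi$ and $H$ are defined as before. Each exosystem orbit in (1) gives a system (3). Indeed, take a basis $\omega$ of $\Lambda$ and diagonalize $S$. This gives a smooth orthogonal representation $U$ of $\mathbb T^d$ with $\mathrm e^{tS}=U(t\omega)$, and we substitute $w=U(\theta)w(0)$.

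Write $\partial_\omega=\omega\cdot\partial_\theta$, and fix an integer $\nu>r+d/2$.

Let $(f_0,h_0)$ be a smooth plant (3) of order $\mathbf r$ with $m=p$. Let $(\pi_0,c_0)$ be a smooth solution, of any size, of its regulator equations

$$
\partial_\omega\pi_0=f_0(\theta,\pi_0,c_0),\qquad h_0(\theta,\pi_0,c_0)=0.
$$

Let $(A,B)$, $(C,D)$ and $(C_\xi,D_\xi)$ be the $(x,u)$-derivatives of $f_0$, $h_0$ and $\xi$ along this solution. They are functions of $\theta$. Call the solution **nondegenerate** if:

1. there are smooth $K(\theta),F(\theta)$ making $A+BK$ and $A-FC$ uniformly exponentially stable along the flow;
2. $D_\xi$ is invertible and $A_0=A-BD_\xi^{-1}C_\xi$ has an exponential dichotomy over the flow, with continuous projections.

Condition 2 expresses hyperbolicity of the zero dynamics. Unstable directions are allowed.

**Theorem B.** *Let $(\pi_0,c_0)$ be nondegenerate, and fix a compact neighbourhood of its graph. There are $\delta>0$ and an autonomous error-feedback regulator, with state $(\hat\theta,\hat x,\eta)$ and $\eta$ in a Hilbert space, with the following property. Take any smooth plant of order $\mathbf r$ that is $\delta$-close to $(f_0,h_0)$ in $C^{\nu+r+1}$ on that neighbourhood. Then every solution that initially satisfies*

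$$
|\hat\theta-\theta|+|x-\pi_0(\theta)|+|\hat x|+\|\eta\|<\delta
$$

*is bounded and satisfies $e\in L^2(0,\infty)$ and $e(t)\to0$.*

Both existence statements follow from Theorem C below. That theorem also gives global regulation for non-minimum-phase plants with arbitrarily large monotone input uncertainty (Corollary D).

### 1.3 The idea

In [1], a stable system drives a dissipative infinite-dimensional one. A Sylvester equation gives a coordinate $w-Mz$ in which the coupling can be handled by an energy identity. Monotonicity, rather than an exponential stability margin, then absorbs the nonlinearity.

We apply this idea to the oscillator bank. A non-minimum-phase plant becomes monotone after composition with a noncausal filter. We solve the Sylvester equation for that filter, so the new coordinate depends on the future. It is used only in the proof, and the regulator itself is causal.

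Other ingredients are adapted from known ideas: the weighted oscillator bank of [13], noncausal multipliers [16], stable inversion [17], low-gain tuning by the inverse frequency response [18], and a weighted estimate in the style of Combes and Thomas [19].

## 2. The regulator and the general theorem

Write $\theta_t=\theta_0+t\omega$. For $k\in\mathbb Z^d$ put $\lambda_k=k\cdot\omega$ and $a_k=(1+|k|)^{-\nu}$. The $\lambda_k$ are distinct, and

$$
\sum_k a_k^2(1+|\lambda_k|)^{2r}<\infty. \tag{4}
$$

On the real Hilbert space $\mathcal H=\{\eta\in\ell^2(\mathbb Z^d;\mathbb C^m):\eta_{-k}=\overline{\eta_k}\}$, define

$$
(\Omega\eta)_k=\mathrm i\lambda_k\eta_k,\qquad \Gamma y=(a_ky)_k,\qquad \Gamma^*\eta=\sum_ka_k\eta_k .
$$

The operator $\Omega$ is skew-adjoint, and $\Gamma:\mathbb R^m\to\mathcal H$ is bounded.

### Multipliers

A **multiplier** $\mathcal Q$ is given by real $m\times(p+m)$ matrices $Q(\theta)$ and $q(\tau,\theta)$. They are smooth in $\theta$, measurable in $\tau\in\mathbb R$, and satisfy $|\partial_\theta^\alpha q|\le \mathrm{const}_\alpha(1+|\tau|)^{-3}$ for all $\alpha$. Along an orbit, $\mathcal Q$ acts by

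$$
(\mathcal Qz)(t)=Q(\theta_t)z(t)+\int_{\mathbb R}q(t-t',\theta_{t'})z(t')\,dt'.
$$

It also acts on functions on the torus, by

$$
(\mathcal QZ)(\theta)=Q(\theta)Z(\theta)+\int_{\mathbb R} q(\tau,\theta-\tau\omega)Z(\theta-\tau\omega)\,d\tau .
$$

Its **symbol** is

$$
\widehat{\mathcal Q}(\lambda,\theta)=Q(\theta)+\int_{\mathbb R}\mathrm e^{-\mathrm i\lambda\tau}q(\tau,\theta)\,d\tau=(L_1,\dots,L_p,N),
$$

where the $L_l$ are columns and $N$ is $m\times m$. Put $L_l^{[j]}=(1+\mathrm i\lambda-\partial_\omega)^jL_l$.

### Admissible uncertainty

Let $\mathcal J(\theta)=J_0(\theta)+\mathcal K$, with $J_0$ continuous and $\mathcal K$ a compact convex set of matrices. These are the allowed values of $\partial_{(x,u)}(f,H)$.

A **selection** is a measurable $J(t)\in\mathcal J(\theta_t)$, $t\in\mathbb R$, along some orbit. Let $(\mathsf A,\mathsf B)$ and $(\mathsf C,\mathsf D)$ be its rows corresponding to $f$ and $\xi$, and consider

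$$
\dot\chi=\mathsf A\chi+\mathsf Bv,\qquad z=(\mathsf C\chi+\mathsf Dv,\ v). \tag{5}
$$

The pair $(\mathcal J,\mathcal Q)$ is **admissible** if there are $\kappa_0,\alpha_0,\mu>0$ such that:

- **(H1)** For every selection, the transition matrix of $\mathsf A$ satisfies $|\Phi(t,t')|\le\kappa_0\mathrm e^{-\alpha_0(t-t')}$ for $t\ge t'$.
- **(H2)** For every selection and every $v\in L^2(\mathbb R)$, the response $\chi(t)=\int_{-\infty}^t\Phi(t,t')\mathsf B(t')v(t')\,dt'$ satisfies $\langle v,\mathcal Qz\rangle_{L^2}\ge\mu\|v\|_2^2$.
- **(H3)** If $(\Xi,c)\in C(\mathbb T^d;\mathbb R^{p+m})$ and $\mathcal Q(\Xi,c)=0$, then $\Xi=0$.

**Admissibility is open.** It persists when $\mathcal K$ is replaced by its closed $\delta$-neighbourhood, for small $\delta$. Indeed, nearest-point projection writes each new selection as an old one plus a term of size at most $\delta$. Gronwall's inequality preserves (H1), with a smaller $\alpha_0$. By variation of constants, the map $v\mapsto z$ changes by $O(\delta)$ in $L^2$ operator norm, so (H2) holds with $\mu/2$. Condition (H3) does not involve $\mathcal J$.

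### The regulator

The regulator is

$$
\dot\eta_k=\mathrm i\lambda_k\eta_k+a_k\Big(\sum_{l=1}^pL_l^{[r_l]}(\lambda_k,\theta)\,e_l+N(\lambda_k,\theta)\,u\Big),\qquad u=-\varepsilon\Gamma^*\eta. \tag{6}
$$

It uses no derivatives of $e$, and its input operator is bounded by (4). If $\mathcal Q$ does not depend on $\theta$, it is a linear time-invariant error-feedback regulator.

The closed loop is a semilinear equation with a locally Lipschitz nonlinearity. It has unique maximal mild solutions, which satisfy (6) componentwise.

**Theorem C.** *Let $(\mathcal J,\mathcal Q)$ be admissible. There is $\varepsilon_0>0$ such that for each $\varepsilon\in(0,\varepsilon_0]$ the following hold, with a constant $\kappa_\varepsilon$ independent of the plant.*

*(a) Let (3) be any smooth plant of order $\mathbf r$ with $\partial_{(x,u)}(f,H)\in\mathcal J(\theta)$ everywhere. Then the closed loop has an invariant torus $\{x=\pi(\theta),\ \eta=\eta^\circ(\theta)\}$ on which $e=0$. Every solution exists for all $t\ge0$. With $\Delta(t)=|x(t)-\pi(\theta_t)|+\|\eta(t)-\eta^\circ(\theta_t)\|$, it satisfies*

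$$
\sup_{t\ge0}\Delta(t)+\|e\|_{L^2(0,\infty)}\le\kappa_\varepsilon\Delta(0),\qquad \Delta(t)\to0,\qquad e(t)\to0. \tag{7}
$$

*(b) Given $R,b>0$, there are $\rho_0,\kappa'>0$ with the following property. Suppose the hypotheses on the plant in (a) hold only for $|(x,u)|<R$, that $\|(f,H)\|_{C^{\nu+1}}\le b$ there, and that*

$$
\rho:=\|(f,H)(\cdot,0,0)\|_{C^\nu(\mathbb T^d)}\le\rho_0 .
$$

*Then such a torus exists, and $|\pi|+\|\eta^\circ\|\le\kappa'\rho$. Every solution with $|x(0)|+\|\eta(0)\|\le\rho_0$ exists for all $t\geq 0$ and satisfies (7).*

Solvability of the regulator equations is a conclusion here, not a hypothesis.

Unless stated otherwise, constants in $\lesssim$ depend only on $\mathcal J,\mathcal Q,\omega,\mathbf r,\nu$.

## 3. Three lemmas

### 3.1 The noncausal Sylvester equation

**Lemma 1.** *For each $\lambda\in\mathbb R$ there is an integral operator $M_\lambda$ such that, for $z$ bounded or in $L^2(\mathbb R)$,*

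$$
(\partial_t-\mathrm i\lambda)M_\lambda z=\mathcal Qz-\widehat{\mathcal Q}(\lambda,\theta_t)z, \tag{8}
$$

$$
|(M_\lambda z)(t)|\lesssim\int_{\mathbb R}(1+|t-t'|)^{-2}|z(t')|\,dt'. \tag{9}
$$

*The bound is uniform in $\lambda$. The corresponding operators on $C^\nu(\mathbb T^d)$ are also uniformly bounded.*

*Proof.* Set $(M_\lambda z)(t)=\int m_\lambda(t-t',\theta_{t'})z(t')\,dt'$, where

$$
m_\lambda(\tau,\theta)=
\begin{cases}
\ \ \int_{-\infty}^\tau \mathrm e^{\mathrm i\lambda(\tau-\sigma)}q(\sigma,\theta)\,d\sigma,&\tau<0,\\[3pt]
-\int_\tau^{\infty}\mathrm e^{\mathrm i\lambda(\tau-\sigma)}q(\sigma,\theta)\,d\sigma,&\tau\ge0.
\end{cases}
$$

Then $|\partial_\theta^\alpha m_\lambda|\lesssim(1+|\tau|)^{-2}$ for $|\alpha|\le\nu$, uniformly in $\lambda$. This gives both bounds.

Away from $\tau=0$ we have $(\partial_\tau-\mathrm i\lambda)m_\lambda=q$. The jump of $m_\lambda$ at $0$ is $-\int \mathrm e^{-\mathrm i\lambda\sigma}q(\sigma,\theta)\,d\sigma$. Fubini's theorem gives (8). ∎

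No small divisors occur in this construction.

### 3.2 The regulator equations

**Lemma 2.** *In case (a), and in case (b) with $\rho_0$ small, there are smooth functions $\pi,c$ on $\mathbb T^d$ with*

$$
\partial_\omega\pi=f(\theta,\pi,c),\qquad H(\theta,\pi,c)=0,\qquad \mathcal Q(0,c)=0.
$$

*In case (b), $\|(\pi,c)\|_{C^\nu}\lesssim\rho$, with a constant that also depends on $R$ and $b$.*

*Proof.* Put $R=\infty$ in case (a). Let $C^1_\omega$ be the Banach space of continuous functions on $\mathbb T^d$ with a continuous derivative along the flow. On the open subset $\{\sup|(\pi,c)|<R\}$ of $C^1_\omega\times C$, define the smooth map

$$
\mathcal F(\pi,c)=\big(\partial_\omega\pi-f(\cdot,\pi,c),\ \mathcal Q(\xi(\cdot,\pi,c),c)\big)\in C\times C.
$$

*Step 1: $D\mathcal F$ has a uniformly bounded inverse.* At any point, the Jacobians of the plant give a continuous selection along each orbit. By (H1), $\partial_\omega-\mathsf A:C^1_\omega\to C$ has a uniformly bounded inverse.

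Eliminating the first variable leaves the operator $\mathcal T:v\mapsto\mathcal Qz$ of (H2), now acting on $C(\mathbb T^d;\mathbb R^m)$. Along an orbit it has the form

$$
(\mathcal Tv)(t)=T_0(t)v(t)+\int T_1(t,t')v(t')\,dt',\qquad |T_1(t,t')|\lesssim(1+|t-t'|)^{-3},
$$

with $T_0$ bounded and continuous. Testing (H2) with constant vectors on shrinking intervals gives $v_0\cdot T_0(t)v_0\ge\mu|v_0|^2$ for all $v_0\in\mathbb R^m$.

Let $\phi(t)=(1+\delta|t|)^{-1}$, so that $|\phi(t)/\phi(t')-1|\le\delta|t-t'|$. For bounded continuous $v$, Young's inequality gives

$$
\|\phi\,\mathcal Tv-\mathcal T(\phi v)\|_2\lesssim\delta\|\phi v\|_2 .
$$

Fix $\delta$ small and apply (H2) to $\phi v$. This yields

$$
\tfrac\mu2\|\phi v\|_2\le\|\phi\,\mathcal Tv\|_2\lesssim\|\mathcal Tv\|_\infty .
$$

Since $(1+|t|)^{-3}/\phi\in L^2$, Cauchy–Schwarz gives

$$
\mu|v(0)|\le|(\mathcal Tv)(0)|+\int|T_1(0,t')|\,|v(t')|\,dt'\lesssim\|\mathcal Tv\|_\infty .
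$$

The point $\theta_0$ is arbitrary, so $\|v\|_\infty\lesssim\|\mathcal Tv\|_\infty$ on $C(\mathbb T^d)$.

The same argument applies, uniformly, to $(1-\sigma)\mu I+\sigma\mathcal T$ for $0\le\sigma\le1$. By the method of continuity, $\mathcal T$ is invertible. Hence $\|D\mathcal F^{-1}\|\le\kappa_*$, with $\kappa_*$ independent of the plant and the point.

*Step 2: existence.* Solve

$$
X'(\sigma)=-D\mathcal F(X(\sigma))^{-1}\mathcal F(0),\qquad X(0)=0 .
$$

The vector field is locally Lipschitz and bounded by $\kappa_*\|\mathcal F(0)\|$. This number is less than $R$ in case (a), and also in case (b) if $\rho_0$ is small. So the solution exists on $[0,1]$, and $\mathcal F(X(\sigma))=(1-\sigma)\mathcal F(0)$. Its endpoint $X=(\pi,c)$ satisfies $\mathcal F(X)=0$ and $\|X\|\le\kappa_*\|\mathcal F(0)\|$.

Now (H3) gives $\xi(\theta,\pi,c)=0$, and hence $\mathcal Q(0,c)=0$. The only bounded solution of $(1+\partial_t)g=0$ on $\mathbb R$ is zero. Downward induction on $j$ therefore gives $h_l^j(\theta,\pi,c)=0$ for all $j\le r_l$.

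*Step 3: smoothness.* We use the standard translation argument for invariant tori. Let $\mathcal F_\varphi$ be obtained from $\mathcal F$ by replacing $\theta$ with $\theta+\varphi$ in $f,\xi,Q,q$. It is jointly smooth in $(\varphi,X)$.

The translate $X_\varphi=X(\cdot+\varphi)$ depends continuously on $\varphi$ and solves $\mathcal F_\varphi(X_\varphi)=0$. By Step 1 and the implicit function theorem, it depends smoothly on $\varphi$. Evaluating at $\theta=0$ shows that $X$ is smooth.

In case (b), take $\rho_0\le1$. Differentiating $\mathcal F_\varphi(X_\varphi)=0$ at $\varphi=0$ gives, for $1\le|\alpha|\le\nu$,

$$
D\mathcal F(X)\,\partial^\alpha X=-(\partial_\varphi^\alpha\mathcal F_\varphi)\big|_{\varphi=0}(X)+\mathcal R_\alpha .
$$

The first term on the right is $O(\rho+b\|X\|)=O(\rho)$. Each term of $\mathcal R_\alpha$ is a bounded multilinear expression in one or more derivatives $\partial^\beta X$ with $1\le|\beta|<|\alpha|$. Induction gives $\|\partial^\alpha X\|=O(\rho)$. ∎

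### 3.3 Convergence without compactness

The next lemma replaces the LaSalle argument of [1], which requires a compact resolvent.

**Lemma 3.** *Let $\zeta$ be a mild solution of $\dot\zeta=\Omega\zeta+\Gamma y$. If $y$ and $\Gamma^*\zeta$ belong to $L^2(0,\infty)$, then $\|\zeta(t)\|\to0$.*

*Proof.* Summing over the components gives the energy identity

$$
\|\zeta(T)\|^2=\|\zeta(0)\|^2+2\int_0^T\Gamma^*\zeta\cdot y\,dt. \tag{10}
$$

Suppose first that $\zeta(0)=0$. The Laplace transform of $\Gamma^*\zeta$ is then $G\hat y$, where $G(s)=\sum_k a_k^2/(s-\mathrm i\lambda_k)$. Up to a constant factor, $\operatorname{Re}G$ is the Poisson integral of the finite singular measure $\sum_k a_k^2\delta_{\lambda_k}$. By Fatou's theorem it tends to zero at almost every point of the imaginary axis.

Both $\hat y$ and $G\hat y$ are in the Hardy space $H^2$. The real part of their pointwise inner product is $(\operatorname{Re}G)|\hat y|^2$, so its boundary value vanishes almost everywhere. Plancherel's theorem gives $\int_0^\infty\Gamma^*\zeta\cdot y\,dt=0$, and (10) gives $\zeta(T)\to0$.

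By concatenating inputs, the conclusion also holds whenever $\zeta(0)$ is reachable from $0$ in finite time.

The reachable states form a dense subspace. Indeed, a vector $\eta$ orthogonal to them satisfies $\sum_k a_k\mathrm e^{-\mathrm i\lambda_kt}\eta_k=0$ for all $t\ge0$. This series converges absolutely and its frequencies are distinct. Averaging against $\mathrm e^{\mathrm i\lambda_kt}$ gives $\eta_k=0$.

In general, write $\zeta(0)$ as a reachable state plus a remainder of norm less than $\delta$. Let $\zeta_1$ solve $\dot\zeta_1=(\Omega-\Gamma\Gamma^*)\zeta_1$, starting from this remainder. By (10), $\|\zeta_1(t)\|\le\delta$ and $\Gamma^*\zeta_1\in L^2$. The case already proved applies to $\zeta-\zeta_1$. Thus $\limsup\|\zeta(t)\|\le\delta$ for every $\delta>0$. ∎

## 4. Proof of Theorem C

**Step 1: the invariant torus.** Take $(\pi,c)$ from Lemma 2, and put

$$
\beta_k=a_kM_{\lambda_k}(0,c),\qquad g=\sum_ka_k\beta_k-\frac c\varepsilon .
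$$

By Lemma 1, $\|g\|_{C^\nu}\lesssim(1+\varepsilon^{-1})\|c\|_{C^\nu}$. Let $g_k$ be the Fourier coefficients of $g$, and define

$$
\eta_k^\circ(\theta)=a_k^{-1}g_k\mathrm e^{\mathrm ik\cdot\theta}-\beta_k(\theta).
$$

By Parseval's identity, $\eta^\circ$ is a continuous $\mathcal H$-valued function with $\|\eta^\circ\|\lesssim(1+\varepsilon^{-1})\|c\|_{C^\nu}$. By construction, $-\varepsilon\Gamma^*\eta^\circ=c$. By (8) and $\mathcal Q(0,c)=0$,

$$
(\partial_\omega-\mathrm i\lambda_k)\eta_k^\circ=a_kN(\lambda_k,\theta)c .
$$

So $(\pi(\theta_t),\eta^\circ(\theta_t))$ is a closed-loop solution with $e=0$. In case (b), Lemma 2 gives $|\pi|+\|\eta^\circ\|\le\kappa'\rho$.

**Step 2: an artificial future.** Take a closed-loop solution on $[0,T]$, with $|(x,u)|<R$ in case (b). On $[0,T]$ put

$$
\chi=x-\pi(\theta_t),\qquad v=u-c(\theta_t),\qquad \tilde\eta=\eta-\eta^\circ(\theta_t).
$$

Then $(\tilde\eta,e,v)$ satisfies (6). In particular, $v=-\varepsilon\Gamma^*\tilde\eta$. By convexity,

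$$
J(t)=\int_0^1\partial_{(x,u)}(f,H)(\theta_t,\pi+\sigma\chi,c+\sigma v)\,d\sigma\in\mathcal J(\theta_t).
$$

Since $H(\theta,\pi,c)=0$, system (5) holds on $[0,T]$ with $z=(\xi(\theta_t,x,u),v)$.

Extend $J$ to a selection on $\mathbb R$, and extend $v$ by zero. Continue $\chi$ and $z$ by (5) for $t>T$, and set them to zero for $t<0$. Put

$$
y=\mathcal Qz,\qquad E=\|v\|_2+|\chi(0)| .
$$

The function $\chi$ is the response in (H2) plus $\mathbf 1_{t\ge0}\Phi(t,0)\chi(0)$. Therefore (H1) and (H2) give

$$
\|\chi\|_\infty+\|\chi\|_2+\|z\|_2+\|y\|_2\lesssim E, \tag{11}
$$

$$
\int_0^Tv\cdot y\,dt\ge\mu\|v\|_2^2-\kappa_1|\chi(0)|\,\|v\|_2 . \tag{12}
$$

The constants are independent of $T$, $\varepsilon$ and the plant.

**Step 3: the forwarding coordinate.** On $[0,T]$, write $e_l^{[j]}=(1+\partial_t)^je_l$. For $j<r_l$, the function $h_l^j$ is independent of $u$, has a bounded $x$-derivative, and vanishes on the torus. Hence $|e_l^{[j]}|\lesssim|\chi|$ for $j<r_l$. Define

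$$
W_\lambda=\sum_{l=1}^p\sum_{j=0}^{r_l-1}L_l^{[r_l-1-j]}(\lambda,\theta_t)\,e_l^{[j]} .
$$

Then $|W_\lambda|\lesssim(1+|\lambda|)^r|\chi|$. The product rule gives

$$
(\partial_t-\mathrm i\lambda)\big(L_l^{[j']}e_l^{[j]}\big)=L_l^{[j']}e_l^{[j+1]}-L_l^{[j'+1]}e_l^{[j]} ,
$$

so the sum telescopes:

$$
(\partial_t-\mathrm i\lambda)W_\lambda=\sum_l\big(L_l\xi_l-L_l^{[r_l]}e_l\big). \tag{13}
$$

Set

$$
\psi_k=a_k(W_{\lambda_k}+M_{\lambda_k}z),\qquad \zeta=\tilde\eta+\psi .
$$

Add (6) to $a_k$ times (8) and (13), and use $\widehat{\mathcal Q}z=\sum_l L_l\xi_l+Nv$. All terms cancel except $a_k\mathcal Qz$. Thus

$$
\dot\zeta=\Omega\zeta+\Gamma y\qquad\text{on }[0,T] \tag{14}
$$

componentwise, and hence in the mild sense. Moreover, (4) and (9) give

$$
\|\psi(t)\|\lesssim|\chi(t)|+\int_{\mathbb R}(1+|t-t'|)^{-2}|z(t')|\,dt' . \tag{15}
$$

By (11), the norms of $\psi$ in $L^2(0,T;\mathcal H)$ and $L^\infty(0,T;\mathcal H)$ are both $\lesssim E$.

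**Step 4: the energy estimate.** Insert $\Gamma^*\zeta=\Gamma^*\psi-v/\varepsilon$ into (10):

$$
\frac\varepsilon2\|\zeta(T)\|^2+\int_0^Tv\cdot y\,dt=\frac\varepsilon2\|\zeta(0)\|^2+\varepsilon\int_0^T\Gamma^*\psi\cdot y\,dt .
$$

By (11), (12) and the bounds on $\psi$,

$$
\frac\varepsilon2\|\zeta(T)\|^2+\mu\|v\|_2^2\le\varepsilon\|\tilde\eta(0)\|^2+\kappa_1|\chi(0)|\,\|v\|_2+\kappa_2\varepsilon\big(\|v\|_2^2+|\chi(0)|^2\big).
$$

Here $\kappa_2$ is independent of $T$, $\varepsilon$ and the plant. Choose $\varepsilon_0=\mu/(2\kappa_2)$.

Young's inequality now bounds $\|v\|_2+\|\zeta(T)\|$ by a constant, depending on $\varepsilon$, times $\Delta(0)$. Since $|e|\lesssim|\chi|+|v|$, (11) and (15) give

$$
\Delta(T)+\|v\|_{L^2(0,T)}+\|e\|_{L^2(0,T)}\le\tfrac12\kappa_\varepsilon\Delta(0) \tag{16}
$$

for a suitable $\kappa_\varepsilon$.

In case (a), (16) excludes blow-up. In case (b), it gives $|(x,u)|=O(\rho_0)$ for as long as $|(x,u)|<R$. For small $\rho_0$, the solution therefore stays in $|(x,u)|\le R/2$. In both cases the solution is global, and the inequality in (7) holds.

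**Step 5: convergence.** By (16), $v\in L^2(0,\infty)$, so Steps 2 and 3 can be repeated with $T=\infty$. Condition (H1) gives $\chi(t)\to0$. The convolution of two $L^2$ functions vanishes at infinity, so (15) gives $\psi(t)\to0$.

Both $y$ and $\Gamma^*\zeta=\Gamma^*\psi-v/\varepsilon$ are in $L^2$. Lemma 3, applied to (14), gives $\zeta(t)\to0$. Hence $\tilde\eta(t)\to0$, then $v(t)\to0$, and finally $e(t)\to0$. ∎

## 5. Proof of Theorem A

### (i) implies (ii)

Choose $K,F$ with $A+BK$ and $A-FC$ Hurwitz. Attach to the plant the stabilizer

$$
\dot{\hat x}=A\hat x+Bu+F(e-C\hat x-Du),\qquad u=K\hat x+v. \tag{17}
$$

The augmented plant has state $(x,\hat x)$, input $v$, and order $\mathbf r$. Let $J_0$ be the constant Jacobian of its maps $(f,H)$ when the plant is the nominal linear one.

For that plant, $x-\hat x$ obeys the autonomous equation with matrix $A-FC$. So (H1) holds for $\{J_0\}$, and the frequency response from $v$ to $\xi$ is

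$$
P(\lambda)=\operatorname{diag}\big((1+\mathrm i\lambda)^{r_l}\big)\big[(C+DK)(\mathrm i\lambda I-A-BK)^{-1}B+D\big].
$$

This is a proper rational matrix, and $P(\infty)=\partial_u\xi$ has rank $p$. By (2) and a Schur complement, it also has rank $p$ on $\overline\Lambda$. Its rank therefore drops on at most a finite symmetric set of real points, disjoint from $\overline\Lambda$.

Choose a real even $\vartheta\in C_c^\infty(\mathbb R)$ that equals $1$ near these points and $0$ on $\overline\Lambda$. Put

$$
L=(1-\vartheta)P^*(PP^*)^{-1},\qquad N=I-LP,
$$

with $L=0$ where $\vartheta=1$.

The matrix $(L,N)$ is the symbol of a multiplier $\mathcal Q$ independent of $\theta$. To see this, note that it is smooth and conjugate-symmetric, and that it agrees with a proper real rational function of $\mathrm i\lambda$ for large $|\lambda|$. Subtract $Q+Q_1/(1+\mathrm i\lambda)$, with real matrices $Q,Q_1$ chosen so that the remainder and all its derivatives are $O(\lambda^{-2})$. The remainder has a bounded, rapidly decreasing inverse Fourier transform, and $1/(1+\mathrm i\lambda)$ is the transform of $\mathrm e^{-\tau}\mathbf 1_{\tau>0}$.

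Since $LP+N=I$, we have $\mathcal Qz=v$ for the selection $J_0$. This is (H2).

Suppose $\mathcal Q(\Xi,c)=0$. Then the Fourier coefficients satisfy $L(\lambda_k)\Xi_k+N(\lambda_k)c_k=0$. On $\Lambda$ we have $PL=I$ and $PN=0$, so multiplying by $P(\lambda_k)$ gives $\Xi_k=0$. This is (H3).

By openness, a closed ball $\mathcal J$ of positive radius around $J_0$ is admissible with $\mathcal Q$. Fix $\varepsilon\le\varepsilon_0$ and generate $v$ by (6). Together with (17), this defines the regulator. It depends only on $(A,B,C,D)$ and $S$.

Now take a plant in $\mathcal P_\delta$. At the origin, $f$ and $Sw$ vanish. By induction on $j$, $H(0)=0$, and $\partial_{(x,u)}H(0)$ is a polynomial in the entries of $\partial_{(x,u)}(f,h)(0)$. So if $\delta$ is small, independently of the plant, the augmented Jacobian at the origin lies in the interior of $\mathcal J$. It then lies in $\mathcal J$ on a neighbourhood of the origin.

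Substitute $w=U(\theta)w(0)$. For small $w(0)$, Theorem C(b) applies with fixed $R,b$ and with $\rho=O(|w(0)|)$. It gives $e\in L^2$, $e(t)\to0$, and

$$
\sup_{t\ge0}\big(|x|+|\hat x|+\|\eta\|\big)=O\big(|w(0)|+|x(0)|+|\hat x(0)|+\|\eta(0)\|\big).
$$

If $w(0)=0$, then $\rho=0$. In that case $\pi=0$ and $\eta^\circ=0$, so the state converges to the origin. This proves (ii).

### (ii) implies (iii)

Start the regulator at zero.

### (iii) implies (i)

First use the nominal linear plant with $w=0$. An uncontrollable mode with nonnegative real part would prevent $x(t)\to0$, so $(A,B)$ is stabilizable.

If $(C,A)$ were not detectable, there would be arbitrarily small $x_1$ with $C\mathrm e^{tA}x_1\equiv0$ and $\mathrm e^{tA}x_1\not\to0$. Adding $\mathrm e^{tA}x_1$ to a closed-loop solution gives another with the same $e$ and $u$. They cannot both converge to zero.

Now suppose that (2) fails at $\lambda_*\in\overline\Lambda$. Let $(\ell_1^*,\ell_2^*)$ be a unit left null vector, chosen real if $\lambda_*=0$. There is $\gamma>0$ arbitrarily close to $1$ with $\lambda=\gamma\lambda_*\in\Lambda$.

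There is also a nonzero polynomial $\mathfrak m$ with $\mathfrak m(0)=0$ and $\mathfrak m(\mathrm e^{tS}w)=\mathrm e^{\mathrm i\lambda t}\mathfrak m(w)$. Take a product of complex eigencoordinates of $S$ if $\lambda\ne0$, and $|w|^2$ if $\lambda=0$.

Put $p_j(w)=\operatorname{Re}(\mathfrak m(w)\ell_j)$. For $\gamma$ close to $1$, the plant

$$
\dot x=\gamma\big(Ax+Bu+p_1(w)\big),\qquad e=Cx+Du+p_2(w)
$$

belongs to $\mathcal P_\delta$. Whatever the input,

$$
(\partial_t-\mathrm i\lambda)\,\ell_1^*x=\gamma\big(\ell_1^*p_1(w)+\ell_2^*p_2(w)-\ell_2^*e\big). \tag{18}
$$

Multiply by $\mathrm e^{-\mathrm i\lambda t}$ and take the long-time average. Since $x$ is bounded, the left side gives $0$. Since $e(t)\to0$, the right side gives $\gamma\mathfrak m(w(0))/2$ if $\lambda\neq0$, and $\gamma\mathfrak m(w(0))$ if $\lambda=0$. This is nonzero for some arbitrarily small $w(0)$, a contradiction. ∎

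### Global regulation

**Corollary D.** *Let $(A,B,C,D)$ have vector relative degree $\mathbf r$. For each of the following classes, one linear time-invariant error-feedback regulator gives bounded solutions and $e(t)\to0$ for all plants in the class and all initial states.*

1. *Assume condition (i) of Theorem A. The class consists of all smooth plants (3) of order $\mathbf r$ for which $\partial_{(x,u)}(f,H)$ is everywhere within a sufficiently small fixed distance of its nominal value.*

2. *Assume that $A$ is Hurwitz, $m=p$, and (2) holds for all real $\lambda$. Fix any $0<\mu\le b$. The class consists of all plants*

$$
\dot x=Ax+B\sigma(\theta,u)+p_1(\theta),\qquad e=Cx+D\sigma(\theta,u)+p_2(\theta),
$$

*with $\sigma,p_1,p_2$ smooth, $|\partial_u\sigma|\le b$, and $\partial_u\sigma+\partial_u\sigma^\top\succeq2\mu I$.*

*Proof.* For class 1, apply Theorem C(a) to the pair $(\mathcal J,\mathcal Q)$ constructed above.

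For class 2, the Jacobian of $(f,H)$ is an affine function of $\Sigma=\partial_u\sigma$, which ranges over a compact convex set. Let $\mathcal J$ be the image of that set. Condition (H1) holds because $A$ is Hurwitz. Take $K=0$ in the definition of $P$, and use the multiplier with symbol $(P^{-1},0)$. Then $(\mathcal Qz)(t)=\Sigma(t)v(t)$, which gives (H2). Condition (H3) follows from the Fourier coefficients as before. Apply Theorem C(a). ∎

## 6. Proof of Theorem B

Use the clock $\dot{\hat\theta}=\omega$ and the stabilizer

$$
u=c_0(\hat\theta)+\bar u,\qquad \bar u=K\hat x+v,\qquad \dot{\hat x}=A\hat x+B\bar u+F(e-C\hat x-D\bar u),
$$

with all matrices evaluated at $\hat\theta$. Regard the result as a plant of order $\mathbf r$ with angle $\hat\theta$, state $(x-\pi_0(\hat\theta),\hat x)$, and input $v$. The phase mismatch $\theta-\hat\theta$ is constant, and we treat it as part of the plant uncertainty.

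**The nominal plant.** With zero mismatch, the augmented maps $(f,H)$ vanish at zero state and input. Let $J_0$ be their Jacobian there. In the coordinates given by the state and the observer error, the linearization is block triangular with diagonal blocks $A+BK$ and $A-FC$. So (H1) holds for $\{J_0\}$.

Its input-output map $\mathcal V:v\mapsto\xi$ is

$$
\dot\chi=(A+BK)\chi+Bv,\qquad \xi=(C_\xi+D_\xi K)\chi+D_\xi v .
$$

Solving for $v$ gives the equivalent equations

$$
\dot\chi=A_0\chi+BD_\xi^{-1}\xi,\qquad v=D_\xi^{-1}\xi-(D_\xi^{-1}C_\xi+K)\chi. \tag{19}
$$

Let $\Phi_0(\tau,\theta)$ be the fundamental matrix of $A_0$ along the orbit starting at $\theta$, and let $\Pi(\theta)$ be the stable projection. Define the Green function

$$
\mathcal G(\tau,\theta)=\begin{cases}\Phi_0(\tau,\theta)\Pi(\theta),&\tau\ge0,\\-\Phi_0(\tau,\theta)(I-\Pi(\theta)),&\tau<0.\end{cases}
$$

By the dichotomy, $\mathcal G$ is continuous in $\theta$ and decays exponentially in $|\tau|$, uniformly in $\theta$. It gives the unique bounded solution $\chi$ of (19).

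Hence $\mathcal V$ is invertible on $C(\mathbb T^d)$, and on $L^2(\mathbb R)$ along every orbit. Its inverse has instantaneous part $D_\xi^{-1}$ and kernel

$$
q_0(\tau,\theta)=-(D_\xi^{-1}C_\xi+K)(\theta+\tau\omega)\;\mathcal G(\tau,\theta)\;(BD_\xi^{-1})(\theta).
$$

Mollify $q_0$ in $\theta$ to obtain a kernel $q_1$, and let $\mathcal Q_1$ be the resulting operator. All $\theta$-derivatives of $q_1$ decay exponentially in $|\tau|$. By dominated convergence, $\int\sup_\theta|q_1-q_0|\,d\tau$ can be made arbitrarily small. We can therefore arrange

$$
\|\mathcal Q_1\mathcal V-I\|\le\tfrac12
$$

on all the spaces above.

The multiplier $\mathcal Q(\xi,v)=\mathcal Q_1\xi$ then satisfies (H2) with $\mu=1/2$. It satisfies (H3) because $\mathcal Q_1$ is invertible on $C(\mathbb T^d)$. By openness, a ball $\mathcal J$ of fixed positive radius around $J_0$ is admissible.

Generate $v$ by (6), with $\hat\theta$ in place of $\theta$. The complete regulator is autonomous and measures only $e$.

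**The perturbed plant.** Choose $R$ so small that, on the ball of radius $R$, the nominal augmented Jacobian stays within half the radius of $\mathcal J$ from $J_0$. Choose it also so that the arguments of the plant stay in the interior of the given neighbourhood.

The map $H$ involves at most $r$ derivatives of $(f,h)$. A perturbation of size $\delta$ in $C^{\nu+r+1}$, together with a phase mismatch of size $\delta$, therefore changes the augmented $(f,H)$ by $O(\delta)$ in $C^{\nu+1}$.

For small $\delta$, the Jacobian lies in $\mathcal J$ and the $C^{\nu+1}$ norm is uniformly bounded. Both $\rho$ and the initial state are $O(\delta)$. Theorem C(b) completes the proof. ∎

## 7. Limits of the results

Neither of the following two restrictions can be dropped in general, whatever regulator is used.

**The order must be preserved.** The triple integrator $\dot x_1=x_2$, $\dot x_2=x_3$, $\dot x_3=u$, $e=x_1$ satisfies condition (i) of Theorem A. For large $\lambda\in\Lambda$, the output $e=x_1+\lambda^{-2}x_3$ is an arbitrarily small perturbation with a zero at $\mathrm i\lambda$. Add arbitrarily small multiples of the terms $p_j(w)$ from Section 5. Then (18), with $\gamma=1$, excludes bounded solutions with $e(t)\to0$ whenever $\mathfrak m(w(0))\ne0$.

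**Uniform closeness alone is not enough.** Consider $\dot x=u$ and $e=h(x)-a\sin t$, with $a>0$. Let $h$ be smooth, nondecreasing, uniformly close to the identity, and zero on $[-\delta,\delta]$. Suppose that $e(t)\to0$. For each small $\tau>0$ and all large integers $j$, we have $x(2\pi j-\tau)<-\delta$ and $x(2\pi j+\tau)>\delta$. Thus $\sup|u|\ge\delta/\tau$ for every small $\tau$, so $u$ is unbounded.

As in the linear theory, the exosystem frequencies are assumed known. In Theorem A the region of attraction depends on the nonlinear terms, although the regulator does not. Theorem B requires an approximately correct initial phase. We prove $e\in L^2$ and $e(t)\to0$, but no pointwise decay rate.
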